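\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}

\newcommand{\N}{\mathcal{N}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\mfv}{\textnormal{\textsc{mfv}}}
\newcommand{\alg}{\textnormal{\texttt{RELEASE}}}

\begin{document}

\title{A tight 2-approximation for the regulation\\ of uncoordinated matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each vertex of a graph selects a neighbor and is satisfied when that neighbor selects it back. The \emph{minimum forced vertices} problem asks for the smallest number of vertices whose choices must be dictated so that all equilibria give maximum matchings. Escoffier, Gourv\`es and Monnot introduced the problem and approximated it within a factor $6$. We give a $2$-approximation algorithm for all graphs, and we show that this ratio is optimal even in bipartite graphs: for every fixed $\beta\in(0,1)$, the ratio $2-2^{-\log^\beta n}$ is NP-hard to achieve on bipartite graphs with $n$ vertices. If the vertices have individual costs, no constant ratio is possible unless $\mathrm{P}=\mathrm{NP}$. All three results rest on a structural description of the feasible solutions.
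\end{abstract}

\section{Introduction}

Consider a game played by the vertices of a simple graph $G$. Each of them names one of its neighbors. Two vertices that name each other form a pair and receive utility $1$, and all other vertices receive $0$. This models agents who look for partners without a clearing house, such as workers and employers.

The pairs formed at an equilibrium may be far fewer than the edges of a maximum matching. In a complete graph, for instance, there is an equilibrium in which only two vertices are paired and everybody else names one of them. An authority can exclude such outcomes by dictating the choices of some players, and it would like to do so sparingly. In the \emph{minimum forced vertices} problem (\mfv), the authority has to force as few players as possible so that every equilibrium among the other players yields a maximum matching. In this paper we determine the best constant approximation ratio for this problem.

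\subsection{Related work}

The \mfv\ problem is due to Escoffier, Gourv\`es and Monnot \cite{EGM10}. They showed that feasibility can be tested in polynomial time, that in graphs with a perfect matching the problem has the same approximability as {\sc vertex cover}, and that it is $6$-approximable in general graphs. Their analysis loses a factor $3$ by committing to one maximum matching, and a factor $2$ by enforcing it. The ratio $6$ also appears in the journal version \cite{EGM17}, and we know of no later improvement. The questions raised in \cite{EGM10} include a better ratio, the complexity in bipartite graphs, and the version with vertex costs.

Lower bounds for {\sc vertex cover} carry over to \mfv\ through the reduction of \cite{EGM10}. Every constant ratio below $2$ is hard for {\sc vertex cover} under the Unique Games Conjecture \cite{KR08}, and a recent preprint obtains NP-hardness for these ratios \cite{OAI26}. We use neither result. This route gives nothing for bipartite graphs, where {\sc vertex cover} is easy. It also cannot go beyond the ratio $2-\Theta(1/\sqrt{\log n})$ that Karakostas \cite{Kar09} achieves for {\sc vertex cover}.

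When nobody is forced, the equilibrium matchings are those whose vertices dominate the graph. Their vertex sets are the paired-dominating sets of Haynes and Slater \cite{HS98}, in whose work the cycles $C_3$ and $C_5$ already occur as extremal cases. Our algorithm combines two classical tools: the Gallai--Edmonds decomposition (see \cite{LP86}) and the half-integrality of the fractional independent set problem \cite{NT75}. It starts from a maximum matching that covers as many one-vertex components of the decomposition as possible. Such matchings come from the theory of fractional matchings \cite{Bal81}, and they have been used to stabilize cooperative matching games \cite{BCKPS15}.

\subsection{Our results}

Section \ref{secgame} fixes the notation. In Section \ref{secfeasible} we describe the feasible solutions. Roughly speaking, one has to force a vertex cover of the subgraph induced by the matched vertices that are not leaves, except that certain stars and triangles can be left alone once all their neighbors are forced (Theorem \ref{thstructure}).

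Subsection \ref{subsecbip} contains the lower bounds. In bipartite graphs, \mfv\ is NP-hard to approximate within $2-2^{-\log^\beta n}$ for every fixed $\beta\in(0,1)$ (Theorem \ref{thhard}). With costs in $\{0,1\}$, even the ratio $2^{\log^\beta n}$ is NP-hard (Corollary \ref{corcost}).

Our main result is in Subsection \ref{subsecgeneral}: a $2$-approximation algorithm for all graphs, called \alg\ (Corollary \ref{cormain}). It builds an auxiliary graph $H$ such that the optimum value satisfies
\[
\nu(G)-\alpha(H)\ \le\ \opt(G)\ \le\ 2\bigl(\nu(G)-\alpha^*(H)\bigr).
\]
Here $\nu$, $\alpha$ and $\alpha^*$ are the matching number, the independence number and the fractional independence number. The left inequality holds whichever matching an optimal solution enforces, so the choice of a matching no longer costs an extra factor. It is proved in Section \ref{sectech}.

\section{The game and the optimization problem}\label{secgame}

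As in \cite{EGM10}, the input $G=(V,E)$ is a simple connected graph with $n\ge2$ vertices. We write $\N(v)$ for the set of neighbors of $v$, and $\N[v]=\N(v)\cup\{v\}$. For $Z\subseteq V$, the set $\N(Z)$ consists of the vertices outside $Z$ that have a neighbor in $Z$. Neighborhoods and degrees always refer to $G$ unless stated otherwise. We identify components with their vertex sets, and $V(M)$ is the set of vertices covered by a matching $M$.

A \emph{state} $S$ specifies a vertex $S_v\in\N(v)$ for every $v$, and we say that $v$ \emph{selects} $S_v$. The edges whose ends select each other form a matching $\mathcal{M}^S$. Its vertices are \emph{matched} in $S$.

A \emph{solution} $\langle T,Q\rangle$ consists of a set $Q$ of \emph{forced} vertices and a choice $T_v\in\N(v)$ for each $v\in Q$. An \emph{equilibrium} of this solution (a Stackelberg equilibrium in \cite{EGM10}) is a state that agrees with $T$ on $Q$ and in which no unforced vertex gains by changing its choice. An unmatched vertex can gain exactly when someone selects it. Hence a state that agrees with $T$ is an equilibrium if and only if
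\begin{equation}\label{eqnash}
\text{every unforced vertex that is selected by some vertex is matched.}
\end{equation}
The solution is \emph{feasible} if $|\mathcal{M}^S|=\nu(G)$ for all its equilibria $S$. The \mfv\ problem asks for a feasible solution with $|Q|$ minimum, and $\opt(G)$ is this minimum.

The empty solution is feasible in $K_2$. It is also feasible in $C_5$, where a matching with fewer than two edges leaves some vertex without a matched neighbor. \emph{From now on $G$ is neither $K_2$ nor $C_5$.}

Let $L$ be the set of leaves of $G$. Their neighbors are called \emph{supports} and form a set $W$ disjoint from $L$. Put $G'=G-(L\cup W)$. A maximum matching is \emph{normal} if it matches every support to a leaf. If a maximum matching does not match the support $w$ to a leaf, then it contains some other edge at $w$, which can be exchanged for an edge from $w$ to a leaf. Repeating this exchange \emph{normalizes} the matching. Normalizing covers no new vertex outside $L$, and it keeps all edges that avoid $W$. It follows that the normal matchings are exactly the unions of a maximum matching of $G'$ with one leaf edge at each support.

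A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. We use the following form of the Gallai--Edmonds theorem \cite[Chapter 3]{LP86}. In any graph, let $D$ be the set of vertices missed by at least one maximum matching, and let $A$ be the set of vertices outside $D$ with a neighbor in $D$. Then:
\begin{itemize}
\item the components of the subgraph induced by $D$ are factor-critical;
\item every maximum matching matches the vertices of $A$ into distinct such components, matches all but one vertex of each component inside that component, and perfectly matches the vertices outside $A\cup D$ among themselves.
\end{itemize}
Consequently, every matching of $A$ into distinct components extends to a maximum matching. Also, a connected graph is factor-critical if each of its vertices is missed by some maximum matching.

\section{The structure of feasible solutions}\label{secfeasible}

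We first define the subgraphs in which a pair can form without any help.

\begin{definition}
A \emph{cell} is a set $Z=\N[a]$, disjoint from $L\cup W$, that induces either a triangle or a star with center $a$. In both cases we call $a$ a \emph{center} of $Z$. A cell is \emph{light} for a matching $M$ if $Z\cap V(M)$ consists of the two ends of one edge of $M$.
\end{definition}

A center is not a leaf, so a cell has at least three vertices.

\begin{definition}
Let $M$ be a normal matching and let $Q\subseteq V(M)\setminus L$. A cell $Z$ is \emph{sealed} if it is light for $M$, $Z\cap Q=\emptyset$ and $\N(Z)\subseteq Q$. The pair $(M,Q)$ is \emph{admissible} if every edge of $G$ with both ends in $V(M)\setminus(L\cup Q)$ lies in a sealed cell.
\end{definition}

Sealed cells are components of $G-Q$, so they are pairwise disjoint. We need two lemmas to show that admissible pairs capture the problem.

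\begin{lemma}\label{lemlight}
Let $Z$ be a light cell for a maximum matching $M$. Every $b\in Z$, except the center when $Z$ is a star, is missed by a maximum matching that differs from $M$ only inside $Z$. Moreover, $\N(Z)\subseteq V(M)$.
\end{lemma}

\begin{proof}
The set $Z\setminus\{b\}$ spans an edge, which can replace the edge of $M$ in $Z$. Every vertex of $\N(Z)$ is adjacent to such a vertex $b$. If $M$ missed it, the new matching could be enlarged.
\end{proof}

\begin{lemma}\label{lemfree}
Let $\langle T,Q_0\rangle$ be a feasible solution with $L\subseteq Q_0$. Put
\[
P=\{T_v: v\in Q_0\}\setminus Q_0,\qquad F=V\setminus(Q_0\cup P),
\]
and let $J_0$ be a maximum matching of $G[F]$. Then:
\begin{itemize}
\item[(a)] $G$ has a maximum matching $M\supseteq J_0$ with $V(M)\setminus Q_0=P\cup V(J_0)$;
\item[(b)] $P$ is an independent set;
\item[(c)] every component $Z$ of $G[F]$ with at least two vertices is a cell, and $\N(Z)\subseteq Q_0$.
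\end{itemize}
\end{lemma}

\begin{proof}
Note that $F$ contains no leaf and no support. Let $B$ be the set of edges whose ends are forced to select each other. For each $p\in P$, fix a vertex $q_p$ that is forced to select $p$.

Call a matching $J$ of $G[P\cup F]$ \emph{stable} if every vertex of $F\setminus V(J)$ has a neighbor outside $F\setminus V(J)$. Given a stable $J$, consider the matching
\[
\widehat J=J\cup B\cup\{pq_p: p\in P\setminus V(J)\}.
\]
Let the vertices of $\widehat J$ select their mates, let the other forced vertices follow $T$, and let each vertex of $F\setminus V(J)$ select a neighbor outside $F\setminus V(J)$. This state agrees with $T$, and nobody selects a vertex of $F\setminus V(J)$. So it is an equilibrium by \eqref{eqnash}, and its matching is exactly $\widehat J$. Write $J[X]$ for the set of edges of $J$ with both ends in $X$. Feasibility gives
\begin{equation}\label{eqstable}
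\nu(G)=|\widehat J|=|B|+|P|+|J[F]|-|J[P]|\qquad\text{for every stable }J.
\end{equation}

The matching $J_0$ is stable because $F\setminus V(J_0)$ is independent. Taking $M=\widehat{J_0}$ proves (a). Adding an edge of $G[P]$ to $J_0$ would keep it stable and decrease the right side of \eqref{eqstable}. This proves (b).

Let $Z$ be as in (c). We use the following consequence of \eqref{eqstable}.
\begin{itemize}
\item[$(*)$] Let $J$ be a matching whose edges lie in $Z$ or join $Z$ to $P$. If $|J[Z]|<\nu(G[Z])$, then some vertex of $Z\setminus V(J)$ has all its neighbors in $Z\setminus V(J)$.
\end{itemize}
Indeed, otherwise replacing $J_0[Z]$ by $J$ in $J_0$ gives a stable matching with fewer edges in $F$. We distinguish two cases.

\medskip
\noindent Case A: some vertex $a$ is covered by all maximum matchings of $G[Z]$.

Let $J$ be any maximal matching of $G[Z]-a$, so that $|J|<\nu(G[Z])$. Each vertex of $Z\setminus V(J)$ other than $a$ has a neighbor different from $a$, as it is not a leaf. By maximality this neighbor is not in $Z\setminus V(J)$. Thus $(*)$ yields $\N(a)\subseteq Z\setminus V(J)$. Every edge of $G[Z]-a$ lies in some maximal matching, so the neighbors of $a$ are isolated vertices of $G[Z]-a$. Since $G[Z]$ is connected, $Z=\N[a]$ and $Z$ induces a star.

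Suppose that some $b\in Z$ has a neighbor $p\in P$. Then $b\neq a$, and $J=\{bp\}$ violates $(*)$: the center $a$ is adjacent to $b$, and every other vertex of $Z$ has a neighbor outside $Z$ because it is not a leaf. Hence $\N(Z)\subseteq Q_0$.

\medskip
\noindent Case B: no such vertex exists.

Now $G[Z]$ is factor-critical, with $|Z|=2k+1\ge3$. In particular each vertex of $Z$ has at least two neighbors in $Z$. Take $x\in Z$ of largest degree in $G$, and a perfect matching $J=\{u_1v_1,\dots,u_kv_k\}$ of $G[Z]-x$. By $(*)$ applied to $J\setminus\{u_iv_i\}$, for each $i$ one of $x,u_i,v_i$ has exactly the other two as its neighbors.

If $k=1$, this says that $Z$ is a cell inducing a triangle. A single edge from $Z$ to $P$ would violate $(*)$, so $\N(Z)\subseteq Q_0$.

It remains to exclude $k\ge2$. Suppose first that $x$ has degree $2$. Then $G[Z]$ is a cycle and is all of $G$. Each edge $u_iv_i$ has an end adjacent to $x$, so $k=2$ and $G=C_5$, contrary to our assumption.

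So $x$ has degree at least $3$, and we may name the vertices so that $\N(u_i)=\{x,v_i\}$ for all $i$. For $i\ne j$, the matching $(J\setminus\{u_iv_i,u_jv_j\})\cup\{xu_j\}$ has $k-1$ edges and misses exactly $u_i,v_i,v_j$ in $Z$. Both $u_i$ and $v_j$ have a covered neighbor, so $(*)$ gives $\N(v_i)=\{u_i,v_j\}$. As this holds for all $i\ne j$, we have $k=2$, and $G[Z]$ is the chordless cycle $xu_1v_1v_2u_2$. The vertex $x$ therefore has a neighbor outside $Z$. But then the matching $\{v_1v_2\}$ violates $(*)$.
\end{proof}

\begin{theorem}\label{thstructure}
\begin{itemize}
\item[(i)] If $(M,Q)$ is admissible, then forcing each vertex of $Q$ to select its mate in $M$ is a feasible solution.
\item[(ii)] For every feasible solution $\langle T,Q_0\rangle$ there is an admissible pair $(M,Q)$ with $Q\subseteq Q_0$.
\end{itemize}
Thus $\opt(G)$ is the minimum of $|Q|$ over all admissible pairs $(M,Q)$.
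\end{theorem}

\begin{proof}
(i) Let $S$ be an equilibrium. We assign an edge of $\mathcal{M}^S$ to each $e\in M$. Note that an end of $e$ in $L\cup Q$ selects the other end.
\begin{itemize}
\item If both ends of $e$ are in $L\cup Q$, we take $e$ itself.
\item If exactly one end $p$ is outside $L\cup Q$, then $p$ is matched by \eqref{eqnash}. We take the edge of $\mathcal{M}^S$ at $p$.
\item Otherwise $e$ is the only edge of $M$ in some sealed cell $Z$. A center of $Z$ selects a vertex $b\in Z$, and $b$ is matched by \eqref{eqnash}. The vertices of $\N(Z)$ select their mates in $M$, which are outside $Z$ since $Z$ is light. So the edge of $\mathcal{M}^S$ at $b$ lies in $Z$, and we take it.
\end{itemize}
A vertex $p$ of the second case lies in no sealed cell, because its mate in $M$ is in $L\cup Q$. By admissibility, no two such vertices are adjacent. Since sealed cells are disjoint, the assigned edges are all distinct. Hence $|\mathcal{M}^S|\ge|M|$.

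(ii) A leaf has only one strategy, so adding $L$ to $Q_0$ does not change the equilibria. The set $Q$ built below contains no leaf, so we may assume $L\subseteq Q_0$. Take $M$ from Lemma \ref{lemfree}. By that lemma, every edge with both ends in $V(M)\setminus Q_0$ lies in a light cell $Z$ with $Z\cap Q_0=\emptyset$ and $\N(Z)\subseteq Q_0$. This remains true after normalizing $M$, as cells avoid $L\cup W$. Now put $Q=(Q_0\cap V(M))\setminus L$. For each of these cells, $\N(Z)$ contains no leaf and is contained in $V(M)$ by Lemma \ref{lemlight}. So these cells are sealed, and $(M,Q)$ is admissible.
\end{proof}

It was shown in \cite{EGM10} that one may restrict attention to matchings that use the leaf edges, and to solutions that force only matched vertices. If $G$ has a perfect matching, then no cell is light, and Theorem \ref{thstructure} reduces to the correspondence with vertex covers of $G-L$ found there.

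\section{Hardness and approximation}

\subsection{The bipartite case}\label{subsecbip}

We reduce from constraint satisfaction. A \emph{$q$-CSP} $\Phi$ has $m$ constraints on variables over an alphabet $\Sigma$. Each constraint involves between $1$ and $q$ variables and is given by the nonempty list of its satisfying assignments. Let $\deg(v)$ be the number of constraints that involve the variable $v$. Let $\val(\Phi)$ be the largest fraction of constraints that can be satisfied simultaneously. It is NP-hard to distinguish $\val(\Phi)=1$ from $\val(\Phi)\le\delta$ in each of the following settings.
\begin{itemize}
\item[(H1)] $\delta>0$ is any constant, $q=2$, and $|\Sigma|$ and all degrees are bounded by constants depending on $\delta$. This is parallel repetition \cite{Raz98} applied to 3SAT with bounded occurrences, as in \cite{Fei98}.
\item[(H2)] $\gamma\in(0,1)$ is any constant, $q$ is a constant depending on $\gamma$, $|\Sigma|=2^{\Theta(\log^\gamma m)}$ and $\delta=2/|\Sigma|$. This is the theorem of Dinur, Fischer, Kindler, Raz and Safra \cite{DFKRS11}.
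\end{itemize}

Given $\Phi$ and an integer $t\ge3$, let $\varphi_1,\dots,\varphi_{tm}$ list every constraint $t$ times. The graph $G(\Phi,t)$ is built as follows.
\begin{itemize}
\item Start with a path $\Pi=a_1s_1a_2s_2\cdots a_{tm}s_{tm}$.
\item For each $i$ and each satisfying assignment $\sigma$ of $\varphi_i$, add a vertex $d_{i,\sigma}$ adjacent to $a_i$.
\item For each variable $v$ and each value $c$ that some listed assignment gives to $v$, add a set $W_{v,c}$ of $\deg(v)$ vertices. Join them to every $d_{i,\sigma}$ with $\sigma(v)=c$.
\item Attach a new leaf to each $s_i$ and to each vertex of each $W_{v,c}$.
\end{itemize}
The graph is connected. It is bipartite, with the $a_i$, the sets $W_{v,c}$ and the leaves at the $s_i$ on one side.

\begin{lemma}\label{lemgap}
If $\val(\Phi)=1$, then $G(\Phi,t)$ has a feasible solution that forces $tm$ vertices on $\Pi$ and at most $qm$ other vertices. If $\val(\Phi)\le t^{-2q-1}$, then every feasible solution forces at least $tm$ vertices on $\Pi$ and at least $(t-2)m$ other vertices.
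\end{lemma}

\begin{proof}
The supports are the $s_i$ and the vertices of the sets $W_{v,c}$. So $G'$ is a disjoint union of stars centered at the $a_i$, and a normal matching amounts to a choice of one edge $a_id_{i,\sigma_i}$ for each $i$. Every vertex of $G'$ is adjacent to a support, so there is no cell. Therefore the admissible sets $Q$ for a normal matching $M$ are the vertex covers of $G[V(M)\setminus L]$. By Theorem \ref{thstructure} it is enough to consider such sets.

Suppose that an assignment $f$ satisfies $\Phi$. Let $\sigma_i$ be the restriction of $f$ to the variables of $\varphi_i$. The vertices $a_i$ and the sets $W_{v,f(v)}$ form a vertex cover as required, and $\sum_v\deg(v)\le qm$.

Now suppose that $\val(\Phi)\le t^{-2q-1}$, and let $(M,Q)$ be admissible. The set $Q$ meets each of the $tm$ disjoint edges $a_is_i$. For the other vertices we use the list argument that is standard for minimization versions of {\sc label cover} \cite{ABSS97}. Put $\Lambda(v)=\{c: W_{v,c}\text{ exists and is contained in }Q\}$. We may assume that
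\[
\sum_v\deg(v)\,|\Lambda(v)|\le tm,
\]
since otherwise we are done. Then at most $m/t$ constraints of $\Phi$ involve a variable with $|\Lambda(v)|>t^2$.

Call a constraint \emph{served} if it has a satisfying assignment $\sigma$ with $\sigma(v)\in\Lambda(v)$ for all its variables. Give each variable an independent uniform value from its list, or any value if the list is empty. A served constraint whose lists all have size at most $t^2$ is satisfied with probability at least $t^{-2q}$. Hence there are at most $t^{2q}\val(\Phi)m\le m/t$ such constraints. In total at most $2m/t$ constraints of $\Phi$ are served.

So $\varphi_i$ is not served for at least $(t-2)m$ indices $i$. For each of them, $d_{i,\sigma_i}$ is adjacent to a support outside $Q$, and thus $d_{i,\sigma_i}\in Q$.
\end{proof}

\begin{theorem}\label{thhard}
For every fixed $\beta\in(0,1)$, it is NP-hard to approximate \mfv\ within $2-2^{-\log^\beta n}$ in bipartite graphs. For every fixed $\varepsilon\in(0,1)$ there is a $\Delta$ such that it is NP-hard to approximate \mfv\ within $2-\varepsilon$ in bipartite graphs of maximum degree at most $\Delta$.
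\end{theorem}

\begin{proof}
The optimum values in the two cases of Lemma \ref{lemgap} are separated by the factor
\[
\frac{2t-2}{t+q}>2-\frac{2q+2}{t}.
\]
For the first claim, use (H2) with $\beta<\gamma<1$ and $t=\lfloor\delta^{-1/(2q+1)}\rfloor=2^{\Theta(\log^\gamma m)}$. The graph is built in polynomial time and has $n=m^{O(1)}$ vertices. Hence $(2q+2)/t\le2^{-\log^\beta n}$ for large $m$.

For the second claim, use (H1) with $t=\lceil6/\varepsilon\rceil$ and $\delta=t^{-5}$. The degrees in $G(\Phi,t)$ are bounded in terms of $t$, $|\Sigma|$ and $\max_v\deg(v)$.
\end{proof}

\begin{corollary}\label{corcost}
Suppose that each vertex has a cost in $\{0,1\}$ and that the total cost of the forced vertices is to be minimized. For every fixed $\beta\in(0,1)$, this problem is NP-hard to approximate within $2^{\log^\beta n}$ in bipartite graphs.
\end{corollary}

\begin{proof}
In the first reduction above, give cost $0$ to the vertices of $\Pi$ and cost $1$ to all others. By Lemma \ref{lemgap} the gap is $(t-2)/q$, which exceeds $2^{\log^\beta n}$ for large $m$.
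\end{proof}

\subsection{General graphs}\label{subsecgeneral}

Algorithm \alg\ begins by forcing all the non-leaf vertices of a suitable normal matching. It then releases some of them, guided by a fractional independent set in a graph of conflicts.

Let $D$ and $A$ be the Gallai--Edmonds sets of $G'$. We call the components of $G'[D]$ \emph{pieces}. Let $\Gamma$ be the bipartite graph between $A$ and the set of pieces, in which $a$ is adjacent to $K$ when it has a neighbor in $K$. A normal matching induces a matching of $\Gamma$ that covers $A$. We say that it \emph{attaches} the pieces covered by this induced matching. The algorithm has five steps.

\begin{enumerate}
\item\label{stepM} Among the matchings of $\Gamma$ that cover $A$, find one that covers as many one-vertex pieces as possible. Extend it to a normal matching $M$. If an unattached piece is a cell, then it is a triangle, being factor-critical. In each such piece, fix a center and choose the edge of $M$ so that it covers this center.

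\item Form the family $\mathcal{Z}$ of \emph{candidates}. It consists of
\begin{itemize}
\item the stars $\N[a]$, for the vertices $a\in A$ whose neighbors all lie in $D$, in pairwise distinct pieces;
\item the pieces that are cells and are not attached by $M$.
\end{itemize}
Every candidate is a cell with a specified center. This center is covered by $M$, and its mate lies in the candidate.

\item Form the graph $H$ with node set $W\cup\mathcal{Z}$. Two supports are adjacent in $H$ if they are adjacent in $G$. A support $w$ and a candidate $Z$ are adjacent if $w\in\N(Z)$. Two distinct candidates are adjacent if some piece meets both.

\item Compute an optimal solution $x$, with values in $\{0,\frac12,1\}$, of
\[
\alpha^*(H)=\max\Bigl\{\sum_h x_h:\ x\in[0,1]^{W\cup\mathcal{Z}},\ x_h+x_{h'}\le1\text{ for all }hh'\in E(H)\Bigr\}.
\]

\item\label{stepR} For a support $w$, put $R_w=\{w\}$ if $x_w=1$ and $R_w=\emptyset$ otherwise. For a candidate $Z$ with center $a$, put
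\[
R_Z=\begin{cases}
\emptyset&\text{if }x_Z=0,\\
\{a\}&\text{if }x_Z=\frac12,\\
Z\cap V(M)&\text{if }x_Z=1\text{ and $Z$ is light for $M$},\\
\text{two vertices of }\N(a)\cap V(M)&\text{if }x_Z=1\text{ and $Z$ is not light for $M$}.
\end{cases}
\]
Let $R$ be the union of all these sets. Force each vertex of $Q=V(M)\setminus(L\cup R)$ to select its mate in $M$.
\end{enumerate}

The triangular candidates are light for $M$. So in the last case of Step \ref{stepR} the candidate is a star, at least two neighbors of $a$ are covered, and the two chosen vertices are nonadjacent. Step \ref{stepM} is an assignment problem. A half-integral optimum $x$ exists and can be computed by bipartite matching \cite{NT75}. Thus \alg\ runs in polynomial time.

\begin{theorem}\label{thupper}
\alg\ returns a feasible solution with $|Q|\le2(\nu(G)-\alpha^*(H))$.
\end{theorem}

\begin{proof}
Say that two subsets of $V$ are \emph{separated} if they are disjoint and no edge of $G$ joins them. We view each node of $H$ as a subset of $V$, identifying a support $w$ with $\{w\}$. Then $R_h\subseteq h$ for every node $h$.

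First, distinct nonadjacent nodes of $H$ are separated. This is immediate if one of them is a support. If both are candidates, their parts in $D$ lie in different pieces and are therefore separated. The only other vertices they can contain are centers of stars. Different stars have different centers, and the neighbors of such a center all lie in $D$ and in its own star.

Second, $R_h$ and $R_{h'}$ are separated for all $h\ne h'$. We may assume that both sets are nonempty and that $hh'\in E(H)$. Then $x_h=x_{h'}=\frac12$, so $h$ and $h'$ are candidates and only their centers are released. The center of a triangular candidate has all its neighbors in its own piece, which contains the specified center of no other candidate. Two centers of stars are nonadjacent, as they lie in $A$ and have all their neighbors in $D$.

We now show that $(M,Q)$ is admissible. We have $V(M)\setminus(L\cup Q)=R$, and an edge with both ends in $R$ lies within a single set $R_h$. By Step \ref{stepR}, $h$ is then a light candidate $Z$ with $x_Z=1$, and $Z\cap Q=\emptyset$. Every other node $h'$ with $R_{h'}\ne\emptyset$ has $x_{h'}>0$. It is thus nonadjacent to $Z$ in $H$, and separated from $Z$. So $\N(Z)$ avoids $R$. It also avoids $L$, and it is contained in $V(M)$ by Lemma \ref{lemlight}. Hence $\N(Z)\subseteq Q$ and $Z$ is sealed. By Theorem \ref{thstructure} the solution is feasible.

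Finally, $|V(M)\setminus L|=2\nu(G)-|W|$. We have $|R_Z|=2x_Z$ for every candidate and $1+|R_w|\ge2x_w$ for every support. Therefore
\[
|Q|=2\nu(G)-\sum_{w\in W}(1+|R_w|)-\sum_{Z\in\mathcal{Z}}|R_Z|\le2\nu(G)-2\alpha^*(H).\qedhere
\]
\end{proof}

The other half of the analysis is a lower bound in terms of the same graph $H$.

\begin{theorem}\label{thlower}
$\opt(G)\ge\nu(G)-\alpha(H)$.
\end{theorem}

Its proof occupies the next section. Since $\alpha(H)\le\alpha^*(H)$, Theorems \ref{thupper} and \ref{thlower} give $|Q|\le2\,\opt(G)$. With Theorem \ref{thhard} this yields our main result.

\begin{corollary}\label{cormain}
\alg\ is a polynomial-time $2$-approximation algorithm for \mfv\ in general graphs. Unless $\mathrm{P}=\mathrm{NP}$, no smaller constant ratio can be achieved in polynomial time, even in bipartite graphs.
\end{corollary}

\section{A proof of Theorem \ref{thlower}}\label{sectech}

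By Theorem \ref{thstructure} there is an admissible pair $(M^*,Q^*)$ with $|Q^*|=\opt(G)$. In this section, ``sealed'' refers to this pair, and $\mathcal{S}$ is the family of sealed cells. The \emph{root} of a piece is its unique vertex that $M^*$ does not match inside the piece. An edge of $M^*$ is \emph{double} if both its ends are in $Q^*$.

Each sealed cell saves one forced vertex, but $H$ accounts only for the cells that are candidates. We shall show that every other sealed cell is paid for by a double edge of its own. The double edges come from the following standard fact.

\begin{lemma}\label{lemcritical}
If $K$ is a piece and $\emptyset\ne X\subseteq K$, then $G[K\setminus X]$ has at most $|X|-1$ components of odd order.
\end{lemma}

\begin{proof}
Take $x\in X$ and a perfect matching of $G[K]-x$. Each odd component of $G[K\setminus X]$ sends an edge of this matching to $X\setminus\{x\}$.
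\end{proof}

We first locate the sealed cells in the decomposition.

\begin{property}\label{proplocate}
A sealed cell is either a star candidate, or a set of three vertices inside a piece that $M^*$ does not attach. It contains the root of every piece that it meets. In particular, each piece meets at most one sealed cell.
\end{property}

\begin{proof}
Let $Z$ be sealed. It lies in $G'$, and $M^*$ restricts to a maximum matching of $G'$. By Lemma \ref{lemlight}, all vertices of $Z$ are in $D$, except possibly the center of a star.

Suppose that such a center $a$ is outside $D$. Then $a\in A$. Each neighbor of $a$ is either missed by $M^*$ or matched to $a$, so it is a root. The neighbors of $a$ thus lie in distinct pieces, and $Z$ is a candidate.

Otherwise $Z\subseteq D$. Being connected, $Z$ lies in one piece $K$. The matching $M^*$ misses $|Z|-2\ge1$ vertices of $Z$ and at most one vertex of $K$. So $|Z|=3$, the missed vertex is the root of $K$, and $M^*$ does not attach $K$.

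The last claim follows because sealed cells are disjoint.
\end{proof}

Consequently $\mathcal{S}\setminus\mathcal{Z}$ splits into two families. The family $\mathcal{S}_1$ consists of sealed cells properly contained in a piece. The family $\mathcal{S}_2$ consists of sealed cells that are whole pieces, attached by $M$ but not by $M^*$.

\begin{property}\label{propinside}
If $Z\in\mathcal{S}_1$, then the piece $K$ containing $Z$ contains a double edge.
\end{property}

\begin{proof}
The set $K\setminus Z$ is perfectly matched by $r\ge1$ edges of $M^*$, and it meets no sealed cell. By admissibility, every edge of $G[K\setminus Z]$ has an end in $X=Q^*\cap K$. If none of the $r$ edges is double, then $|X|=r$. The other $r$ vertices of $K\setminus Z$ are pairwise nonadjacent, and they have no neighbor in $Z$ since $Z$ is sealed. So they are isolated in $G[K\setminus X]$, contrary to Lemma \ref{lemcritical}.
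\end{proof}

The next property is the reason for preferring one-vertex pieces in Step \ref{stepM}.

\begin{property}\label{proppath}
At least $|\mathcal{S}_2|$ double edges meet pieces attached by $M^*$.
\end{property}

\begin{proof}
Let $\mu$ and $\mu^*$ be the matchings of $\Gamma$ induced by $M$ and $M^*$. Both cover $A$. A piece $K_0\in\mathcal{S}_2$ is covered by $\mu$ and not by $\mu^*$. Its component in the symmetric difference of $\mu$ and $\mu^*$ is therefore a path
\[
K_0,\ z_1,\ K_1,\ z_2,\ \dots,\ z_\ell,\ K_\ell\qquad(\ell\ge1),
\]
where $z_jK_{j-1}\in\mu$ and $z_jK_j\in\mu^*$, and where $\mu$ does not cover $K_\ell$. Different members of $\mathcal{S}_2$ give disjoint paths. It is thus enough to find a double edge inside $K_i\cup\{z_i\}$ for some $i\ge1$.

The piece $K_\ell$ has more than one vertex. Otherwise, switching $\mu$ along the path would trade the triangle $K_0$ for a one-vertex piece, against the choice in Step \ref{stepM}. So there is a smallest index $i\ge1$ such that $K_i$ does not consist of a single vertex outside $Q^*$.

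We claim that $z_1,\dots,z_i\in Q^*$. We have $z_1\in\N(K_0)\subseteq Q^*$, since $K_0$ is sealed. Suppose that $z_j\in Q^*$ with $j<i$, and write $K_j=\{d\}$, where $d\notin Q^*$. The mate of $d$ in $M^*$ is $z_j\in Q^*$, so $d$ lies in no sealed cell. Both ends of the edge $dz_{j+1}$ are in $V(M^*)\setminus L$, so admissibility gives $z_{j+1}\in Q^*$. This proves the claim.

If $K_i$ is a single vertex, then this vertex is in $Q^*$, and its edge to $z_i$ is double.

Otherwise $|K_i|=2k+1\ge3$. The root of $K_i$ is matched to $z_i\in Q^*$, so it lies in no sealed cell. By Property \ref{proplocate}, no sealed cell meets $K_i$. As $M^*$ covers all of $K_i$, the set $X=Q^*\cap K_i$ is a vertex cover of $G[K_i]$, and in particular it is nonempty. Lemma \ref{lemcritical} gives $2k+1-|X|\le|X|-1$, that is, $|X|\ge k+1$. So the $k+1$ edges of $M^*$ in $K_i\cup\{z_i\}$ contain at least $k+2$ vertices of $Q^*$, and one of them is double.
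\end{proof}

\begin{proof}[Proof of Theorem \ref{thlower}]
Let $b$ be the number of double edges. The members of $\mathcal{S}_1$ lie in distinct pieces that $M^*$ does not attach. Hence the edges given by Property \ref{propinside} are distinct from each other and from those counted in Property \ref{proppath}. This shows that
\begin{equation}\label{eqdouble}
b\ge|\mathcal{S}_1|+|\mathcal{S}_2|=|\mathcal{S}\setminus\mathcal{Z}|.
\end{equation}

The edges of $M^*$ with no end in $Q^*$ are the leaf edges at the supports in $W\setminus Q^*$, together with one edge in each sealed cell. Using \eqref{eqdouble}, we get
\begin{equation}\label{eqcount}
|Q^*|=\nu(G)+b-|W\setminus Q^*|-|\mathcal{S}|\ \ge\ \nu(G)-|I|,
\end{equation}
where $I=(W\setminus Q^*)\cup(\mathcal{S}\cap\mathcal{Z})$.

It remains to check that $I$ is independent in $H$. Two supports outside $Q^*$ are nonadjacent by admissibility, because they belong to $V(M^*)\setminus L$ and to no cell. A support outside $Q^*$ has no neighbor in a sealed cell. Two sealed cells meet no common piece, by Property \ref{proplocate}. Thus $|I|\le\alpha(H)$, and \eqref{eqcount} completes the proof.
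\end{proof}

\section{Conclusion}

Unless $\mathrm{P}=\mathrm{NP}$, the best constant approximation ratio for \mfv\ is exactly $2$, both in general graphs and in bipartite graphs, and the version with vertex costs has no constant ratio. The hardness has two separate sources. When the graph has a perfect matching, the difficulty is to find a small vertex cover. In the graphs of Subsection \ref{subsecbip}, an optimal cover is easy to compute once the matching is fixed, and the difficulty is to choose the matching.

We do not know whether the ratio $2-n^{-c}$ is NP-hard to achieve for some constant $c>0$, nor the exact order of the best ratio with vertex costs. The variant for strong equilibria, suggested in \cite{EGM10}, would need a different description of the feasible solutions, since the equilibria built in the proof of Lemma \ref{lemfree} need not be strong.

\end{document}
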